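\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\eps{\varepsilon}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\tn{|\!|\!|}

\begin{document}

\title{Regularity beyond $C^\infty$ for Markov semigroups with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how much regularity is carried by a Markov semigroup with
jumps and analytic coefficients. The intensity measure is arbitrary and the noise
is non degenerate of order $\alpha$ in the sense of Picard. We prove that the
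derivatives of order $k$ of the density are bounded by $C^{k+1}e^{ak^2}$, and that
the semigroup preserves this class of functions, for every $a>\Lambda/2\alpha$.
Here $e^\Lambda$ is the joint spectral radius of the inverse Jacobians of the jumps.
The threshold is exact for every purely atomic intensity measure of order $\alpha$:
for $a<\Lambda/2\alpha$ the class is not preserved. Additive noise gives Gevrey
densities, analytic if $\alpha\geq1$, whereas a single contracting jump can exclude
the density from all Gevrey classes. The upper bounds follow by interpolation from
one smoothing estimate of low order, so they also apply to degenerate equations.
\end{abstract}

\tableofcontents

\section{Introduction}

The object of this paper is the Markov semigroup $(P_t)_{t\geq0}$ on $\R^d$ with
generator
\begin{equation}\label{L}
\begin{split}
Lf(x)={}&b(x)\cdot\nabla f(x)+\frac12\sum_{i=1}^q\sigma_i(x)\cdot\nabla^2f(x)\sigma_i(x)\\
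&+\int_E\big(f(x+c(z,x))-f(x)-1_{\{\gamma(z)\leq1\}}c(z,x)\cdot\nabla f(x)\big)d\mu(z),
\end{split}
\end{equation}
where $\gamma(z)$ measures the size of the jump $c(z,\cdot)$. No regularity is
required of $\mu$, and the $\sigma_i$ may vanish. Under various non degeneracy
conditions one knows that $P_t(x,dy)=p_t(x,y)dy$, with estimates of the form
\begin{equation}\label{i1}
|\nabla_y^kp_t(x,y)|\leq C_k\,t^{-\theta(k+d)},\qquad k\in\N .
\end{equation}
For a L\'evy process whose exponent has real part of order $|\xi|^\alpha$, Fourier
inversion gives much more: one may take $C_k=C^{k+1}k!^{1/\alpha}$. The density is
then in a Gevrey class, and it is analytic if $\alpha\geq1$. We ask how much of this
regularity is transferred from the noise to the solution of a stochastic equation
with analytic coefficients.

The answer depends on the dynamics of the jump maps $\phi_z(x)=x+c(z,x)$. Let $D_n$
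be the supremum of the norms of the inverse Jacobian matrices of the compositions of
at most $n$ such maps. Set
\begin{equation}\label{i2}
\Lambda=\lim_{n\to\infty}\frac1n\log D_n,\qquad
\cC_a=\big\{u:\ \exists M\ \forall k,\ \|u\|_{H^k}\leq M^{k+1}e^{ak^2}\big\}.
\end{equation}
Suppose that the noise is non degenerate of order $\alpha$ (Assumption \ref{A3}).
Informally, we prove the following.
\begin{itemize}
\item If $a>\Lambda/2\alpha$, then $p_t(x,\cdot)\in\cC_a$ and the Fokker--Planck
equation preserves $\cC_a$ (Theorem \ref{Upper}).
\item If $\mu$ is purely atomic of order $\alpha$ and $a<\Lambda/2\alpha$, then the
equation does not preserve $\cC_a$. It can preserve a Gevrey class only if
$\sup_nD_n<\infty$ (Theorem \ref{Converse}).
\item If one jump is a contraction which dominates the others, then the derivatives
of $p_t$ itself grow like $e^{ck^2}$. If this jump is a similarity, the constant is
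exactly $\Lambda/2\alpha$ (Theorem \ref{Fixed}).
\item If the noise is additive, then $p_t(x,\cdot)$ is Gevrey of order
$\max(1,1/\alpha)$ (Theorem \ref{Upper}).
\end{itemize}
So for singular measures the natural scale of regularity is $(\cC_a)_{a>0}$ and not
the Gevrey scale. A typical example is
\begin{equation}\label{ex}
dX_t=(2+\sin X_{t-})dZ_t,\qquad
\mu=\sum_{j\geq1}2^{\alpha j}(\delta_{2^{-j}}+\delta_{-2^{-j}}),\quad 0<\alpha<2,
\end{equation}
where $Z$ is the symmetric L\'evy process with L\'evy measure $\mu$. The equation is
uniformly elliptic and $Z_t$ has a Gevrey density. Nevertheless $\Lambda>0$ and no
Gevrey class is preserved.

The constant $\Lambda/2\alpha$ has a simple heuristic explanation. Each jump may
multiply frequencies by $e^\Lambda$. The noise destroys an oscillation of frequency
$e^{\Lambda j}$ in a time $e^{-\alpha\Lambda j}$, and the next jump has to occur
before that. So $n$ jumps produce the frequency $e^{\Lambda n}$ with an amplitude
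$e^{-\alpha\Lambda n^2/2}$, and the maximum over $n$ of
$e^{\Lambda nk-\alpha\Lambda n^2/2}$ is about $e^{\Lambda k^2/2\alpha}$. The upper
bound requires this competition to be followed through all orders of derivation,
with no loss in the constant. The lower bound requires that the contributions of
different sequences of jumps do not cancel.

The smoothness of $p_t$ has been studied with several forms of Malliavin calculus.
One may differentiate with respect to the sizes of the jumps, as in Bismut \cite{Bi}
and Bichteler, Gravereaux and Jacod \cite{BGJ}, or with respect to their times, as in
Carlen and Pardoux \cite{CP}. Picard \cite{P} uses finite differences and covers
singular measures. Bally and Caramellino \cite{BC} proposed to reach this last class
by interpolation from regular approximating semigroups. Their paper is our starting
point: we borrow the idea of combining a smoothing estimate with propagation of
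regularity, in order to improve the former. These works concern a fixed order of
derivation and do not give the growth of $C_k$ in (\ref{i1}).

Gevrey regularity is known for fractional Ornstein--Uhlenbeck and kinetic equations
(Morimoto and Xu \cite{MX}, Alphonse and Bernier \cite{AB}) and for elliptic equations
with regular kernels (Albanese, Fiscella and Valdinoci \cite{AFV}). In the opposite
direction, a dilated argument is known to destroy analyticity in functional
differential equations: see Mallet-Paret and Nussbaum \cite{MN}, and Kato and McLeod
\cite{KM} for the pantograph equation. The closest probabilistic precedent is the
stable process with partial resetting $x\mapsto e^{-\Lambda}x$ \cite{DB,GSPT}. Its
stationary law has an explicit Fourier transform, an infinite product which displays
the rate above. Joint spectral radii govern the finite smoothness of solutions of
refinement equations \cite{DL}, and classes such as $\cC_a$ are used for hyperbolic
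dynamics in \cite{J}. To our knowledge, neither the upper bounds nor the converse were
known for general nonlinear equations with jumps.

Section \ref{sect:results} contains the hypotheses and the statements. In Section
\ref{sect:reg} we establish the three tools: an abstract interpolation criterion, a
propagation estimate and a lower bound for atomic measures. The theorems are proved
in Section \ref{sect:proofs}. Appendices \ref{app:change} and \ref{app:semi} collect
the estimates on changes of variable and on semigroups with small jumps.

\section{Notation and main results}\label{sect:results}

\subsection{Notation}

For $s\geq0$ and $R\geq1$ we put
\[
\|u\|_{s,R}=\|(R^2-\Delta)^{s/2}u\|_{L^2},\qquad \|u\|_s=\|u\|_{s,1},
\]
and we write $\|T\|_{r\to s,R}$ for the corresponding operator norms, omitting $R$
when $R=1$. For fixed $R$ these spaces form a Hilbert scale, so complex interpolation
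holds with constant one and $s\mapsto\log\|u\|_{s,R}$ is convex. Splitting the
frequencies at a large multiple of $R$, one gets for every $\eps>0$
\begin{equation}\label{N1}
\|u\|_s\leq\|u\|_{s,R}\leq e^{\eps s}\|u\|_s+(C_\eps R)^s\|u\|_0 .
\end{equation}
Constants denoted by $C$ or $c$ never depend on the order of derivation, on $R$, on
the time or on the starting point.

For a sequence $(m_k)$, the class associated to $(m_k)$ consists of the $u$ such that
$\|u\|_k\leq M^{k+1}m_k$ for some $M$ and all $k\in\N$. We denote it by $\cC_a$ when
$m_k=e^{ak^2}$, $a>0$, and by $\cG^s$ when $m_k=k!^s$, $s\geq1$. Thus $\cG^s$ is a
Gevrey class and the elements of $\cG^1$ are analytic.

We denote by $Q_t$ the adjoint of $P_t$ with respect to the Lebesgue measure, so that
$Q_tu$ solves the Fokker--Planck equation with initial condition $u$. We say that
$(Q_t)$ \emph{preserves} a class if for every $u$ in it there exists $M$ such that
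$\|Q_tu\|_k\leq M^{k+1}m_k$ for all $k\in\N$ and $t\in[0,1]$.

Finally $S_\delta=\{x+iy:x,y\in\R^d,\,|y|<\delta\}$ and $|g|_\delta=\sup_{S_\delta}|g|$.
Matrices carry the operator norm. For a diffeomorphism $\phi$ of $\R^d$ we set
\[
U_\phi f=f\circ\phi,\qquad V_\phi u=U_\phi^*u=(u/|\det\nabla\phi|)\circ\phi^{-1}.
\]

\subsection{Main results}

Our first hypothesis concerns the coefficients of (\ref{L}).

\begin{assumption}\label{A1}
There exists $\delta>0$ such that $b$, $\sigma_i$ and $c(z,\cdot)$, $z\in E$, extend
holomorphically to $S_\delta$. The functions $b,\sigma_i$ and their gradients are
bounded there. With $\rho(z)=|\nabla c(z,\cdot)|_\delta$ and
$\gamma(z)=|c(z,\cdot)|_\delta+\rho(z)\in[0,\infty]$,
\[
\int_E1\wedge\gamma^2\,d\mu<\infty,\qquad\sup_z\rho(z)<\infty,\qquad
\sup_{z\in E,\,x\in\R^d}|(I+\nabla c(z,x))^{-1}|<\infty .
\]
\end{assumption}

The stochastic equation associated to $L$ is then well posed, and $P_t$ maps $C_b$ into
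itself. By Hadamard's theorem each $\phi_z$ is a diffeomorphism. For a word
$w=(z_1,\dots,z_n)$ of length $|w|=n$ we put $\phi_w=\phi_{z_n}\circ\dots\circ\phi_{z_1}$,
the empty word giving the identity. We write $U_w,V_w$ for $U_{\phi_w},V_{\phi_w}$, and
\[
D_n=\sup_{|w|\leq n}\ \sup_{x\in\R^d}|(\nabla\phi_w(x))^{-1}| .
\]
This sequence is non decreasing and submultiplicative. So the limit $\Lambda\geq0$ in
(\ref{i2}) exists and $D_n\geq e^{\Lambda n}$.

The second hypothesis is a single smoothing estimate.

\begin{assumption}\label{A2}
There exist $\theta>0$ and $\nu\in(0,1]$ such that
$\|Q_t\|_{0\to\nu}\leq Ct^{-\theta\nu}$ for $t\in(0,1]$.
\end{assumption}

It does not require ellipticity. By Schur's test it follows from any bound
$|\nabla_yp_t(x,y)|\leq Ct^{-\theta}(1+|x-y|^2)^{-d}$, that is, from an estimate of the
type obtained in \cite{BC} when it is uniform in $x$. We will also derive it from
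Picard's condition:

\begin{assumption}\label{A3}
There exist $\alpha\in(0,2]$ and $c_0,r_0>0$ such that for $x,\xi\in\R^d$ and $0<r\leq r_0$,
\[
\sum_{i=1}^q(\sigma_i(x)\cdot\xi)^2+\int_{\{\gamma\leq r\}}(c(z,x)\cdot\xi)^2d\mu(z)
\geq c_0r^{2-\alpha}|\xi|^2 .
\]
\end{assumption}

\begin{theorem}\label{Upper}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $a>\theta\Lambda/2$.

\textbf{A.} $P_t(x,dy)=p_t(x,y)dy$, and for $k\in\N$, $t\in(0,1]$, $x,y\in\R^d$,
\begin{equation}\label{up}
\|p_t(x,\cdot)\|_k\leq \frac{C^{k+1}e^{ak^2}}{t^{\theta(k+d/2)}},\qquad
|\nabla_y^kp_t(x,y)|\leq \frac{C^{k+1}e^{ak^2}}{t^{\theta(k+d)}}.
\end{equation}

\textbf{B.} $(Q_t)$ preserves $\cC_a$.

\textbf{C.} Suppose that $c(z,x)$ does not depend on $x$. Put $p=1$ if the $\sigma_i$
are constant and $p=2$ otherwise. Then (\ref{up}) holds with $k!^{\max(1,p\theta)}$ in
place of $e^{ak^2}$. If $p=1$, then $(Q_t)$ preserves every $\cG^s$, and this does not
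need Assumption \ref{A2}.

\textbf{D.} Assumptions \ref{A1} and \ref{A3} imply Assumption \ref{A2} with
$\theta=1/\alpha$.
\end{theorem}

For the converse we need an upper bound on the activity of the noise. Let
$\beta\in(0,2)$. We say that $L$ \emph{has order} $\beta$ if the $\sigma_i$ vanish,
$\int1\wedge\gamma^\beta d\mu<\infty$ and, in the case $\beta<1$,
$b=\int_{\{\gamma\leq1\}}c\,d\mu$. By convention every $L$ has order $2$. We say that
$L$ has \emph{exact order} $\alpha$ if Assumption \ref{A3} holds and $L$ has order
$\beta$ for every $\beta\in(\alpha,2]$. The measure $\mu$ is \emph{purely atomic} if $E$
is countable and each of its points has positive mass.

\begin{theorem}\label{Converse}
Suppose that Assumption \ref{A1} holds, $\mu$ is purely atomic and $L$ has order $\beta$.

\textbf{A.} If $(Q_t)$ preserves $\cC_a$, then $a\geq\Lambda/2\beta$.

\textbf{B.} If $(Q_t)$ preserves $\cG^s$ for some $s\geq1$, then $\sup_nD_n<\infty$.
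\end{theorem}

\begin{corollary}\label{Cor}
\textbf{A.} Suppose that Assumption \ref{A1} holds, $\mu$ is purely atomic and $L$ has
exact order $\alpha$. Then $(Q_t)$ preserves $\cC_a$ for $a>\Lambda/2\alpha$ and does
not preserve it for $a<\Lambda/2\alpha$.

\textbf{B.} Consider on $\R$ the equation $dX_t=b(X_t)dt+g(X_{t-})dZ_t$. Suppose that
$b,g$ are bounded and holomorphic in a strip, with $\sup_\R|g'|\leq1$. Let $Z$ be a
symmetric pure jump L\'evy process whose L\'evy measure is infinite, purely atomic and
has compact support in $(-1,1)$. Let $s\geq1$. Then $(Q_t)$ preserves $\cG^s$ if and
only if $g$ is constant.
\end{corollary}

Our last result concerns the density at a given time. We put
$N_k(t)=\sup_x\|p_t(x,\cdot)\|_k$.

\begin{theorem}\label{Fixed}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and that $\mu$ has an atom $z_*$
such that
\[
\sup_x|\nabla\phi_{z_*}(x)|\leq e^{-\kappa},\qquad
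\sup_{z\neq z_*}\sup_x|(\nabla\phi_z(x))^{-1}|\leq e^{\kappa_0},\qquad 0\leq\kappa_0<\kappa .
\]
There exists $t_0>0$ such that the following holds for $t\in(0,t_0]$.

\textbf{A.} If $L$ has order $\beta$, then for every $x\in\R^d$
\[
\liminf_{k\to\infty}\frac{\log N_k(t)}{k^2}\geq
\liminf_{k\to\infty}\frac1{k^2}\log\sup_{s\in[t,2t]}\|p_s(x,\cdot)\|_k\geq\frac\kappa{2\beta}.
\]
In particular no bound $\sup_{x,y}|\nabla^k_yp_t(x,y)|\leq M^{k+1}k!^s$ is valid for all $k$.

\textbf{B.} If $L$ has exact order $\alpha$ and $\phi_{z_*}$ is a similarity of ratio
$e^{-\kappa}$, then $\Lambda=\kappa$ and
\[
\lim_{k\to\infty}\frac{\log N_k(t)}{k^2}=\frac{\Lambda}{2\alpha}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{Converse} applies to all atomic measures, but it concerns bounds which are
uniform on $[0,1]$. Theorem \ref{Fixed} concerns a given positive time, but needs a
dominating jump. We do not know whether the limit in Theorem \ref{Fixed} \textbf{B}
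holds for every atomic measure of exact order $\alpha$. All our estimates are in the
forward variable $y$.
\end{remark}

\section{Regularity results}\label{sect:reg}

\subsection{A criterion of infinite order based on interpolation}

In this subsection $(Q_t)$ is any semigroup on $L^2(\R^d)$ which is bounded for
$t\leq1$ and satisfies Assumption \ref{A2}. We begin with an estimate which is
sufficient in Gevrey classes.

\begin{lemma}\label{crude}
Let $m\geq1$ be an integer and $R,\Gamma,\omega\geq1$. Suppose that
$\|Q_\tau\|_{2m\to2m,R}\leq\Gamma$ for $\tau\leq1/\omega$. Then for $s\in[0,m]$ and
$t\in(0,1]$,
\[
\|Q_t\|_{0\to s,R}\leq C\Big(C\Gamma^{3/\nu}\big(R+(m+\omega)^\theta t^{-\theta}\big)\Big)^s,
\]
where $C$ does not depend on $m,\Gamma,\omega$.
\end{lemma}

\textbf{Proof.} Let $n=\lceil2m/\nu\rceil\leq3m/\nu$ and $\tau=t/(n+\omega)$. Since
$\|u\|_{\nu,R}\leq\|u\|_\nu+R^\nu\|u\|_0$, we have $\|Q_\tau\|_{0\to\nu,R}\leq G^\nu$
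with $G=C(R+\tau^{-\theta})$. We interpolate with the bound at level $2m$. For
$0\leq r\leq m$ this gives
\[
\|Q_\tau\|_{r\to r',R}\leq\Gamma G^{r'-r},\qquad r'=r+\nu\Big(1-\frac r{2m}\Big)\geq r+\frac\nu2 .
\]
Starting from $0$, at most $n$ such steps lead to a level $r\geq m$. The remaining time
is spent first, at level $0$. So $\|Q_t\|_{0\to r,R}\leq C(\Gamma^{3/\nu}G)^r$, and we
conclude by interpolating with the bound on $L^2$. $\square$

\medskip

The next result gives the sharp constant when the Sobolev norms grow at an
exponential rate.

\begin{theorem}\label{Transfer}
Let $\lambda>0$. Suppose that for all $N\in\N$, $R\geq C(N+1)$ and $t\in[0,1]$,
\begin{equation}\label{P}
\|Q_t\|_{N\to N,R}\leq C^{N+1}\exp(Cte^{\lambda N}).
\end{equation}
Let $a>\theta\lambda/2$. Then $\|Q_t\|_{0\to k}\leq C^{k+1}e^{ak^2}t^{-\theta k}$ for
$k\in\N$, $t\in(0,1]$, and $(Q_t)$ preserves $\cC_a$.
\end{theorem}

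\textbf{Proof. Step 0: parameters.} For bounded $k$ the required estimates follow from
Lemma \ref{crude} and (\ref{P}), so we fix a large $k$. All norms below are taken with
$R=C_1k$, where $C_1$ is such that (\ref{P}) holds for $N\leq2k+1$. We put
$j_0=\lceil C_2\log k\rceil$, with $C_2$ such that $e^{\theta\lambda j_0}\geq R$. Lemma
\ref{crude}, with $m=\max(1,\lceil s\rceil)$, $\Gamma=C^m$ and $\omega=e^{2\lambda m}$, gives
\begin{equation}\label{T1}
\|Q_t\|_{0\to s,R}\leq C\big(Ce^{C_0s}(R+t^{-\theta})\big)^s,\qquad0\leq s\leq k .
\end{equation}
Having fixed $C_0$, we choose $\eps\in(0,1/3)$ such that
$\theta\lambda(1+\eps)+3C_0\eps\leq(2-\eps^2)a$.

\smallskip
\textbf{Step 1: two neighbouring levels.} Let $t\in(0,1]$, and let
$j_0\leq\ell'<\ell\leq k$ be real numbers with $\ell'\geq(1-\eps^2)\ell$. Put
\[
N=\lceil(1+\eps)\ell\rceil,\qquad\tau=te^{-\lambda N},\qquad s=\frac{\ell-\ell'}{1-\ell'/N}.
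\]
Then $1-\ell'/N\geq\eps/3$, so $s\leq3\eps\ell$. Moreover $\tau^{-\theta}\geq R$. We
interpolate between (\ref{T1}) and (\ref{P}), both at time $\tau$, with parameter
$\ell'/N$:
\[
\|Q_\tau\|_{\ell'\to\ell,R}\leq
C^\ell\big(e^{3C_0\eps\ell}\,t^{-\theta}e^{\theta\lambda(1+\eps)\ell}\big)^{\ell-\ell'}
\leq C^\ell t^{-\theta(\ell-\ell')}e^{a(\ell^2-\ell'^2)}.
\]
The last inequality holds because $(2-\eps^2)\ell\leq\ell+\ell'$.

\smallskip
\textbf{Step 2: iteration.} Let $j\in[j_0,k]$ be an integer. We use Step 1 along the
levels $\ell_i=(1-\eps^2)^ik$ which exceed $j$, the lowest step starting from $j$. These
levels have sum at most $k/\eps^2$ and are at least $\eps^2$ apart. So for every
$t\in(0,1]$ there exists $\tau\leq C_3te^{-\lambda j}$ such that
\begin{equation}\label{T2}
\|Q_\tau\|_{j\to k,R}\leq C^kt^{-\theta(k-j)}e^{a(k^2-j^2)} .
\end{equation}

\textbf{Step 3: smoothing.} Take $j=j_0$. Since $k$ is large, $\tau\leq t/2$. By
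(\ref{T1}), $\|Q_{t-\tau}\|_{0\to j_0,R}\leq e^{C\log^2k}t^{-\theta j_0}$. Together with
(\ref{T2}), this proves the first assertion.

\smallskip
\textbf{Step 4: preservation.} Suppose that $\|u\|_j\leq M^{j+1}e^{aj^2}$ for all $j$,
with $M\geq1$. We have $j\log(CR)-aj^2\leq\log^2(CR)/4a\leq Ck$. So (\ref{N1}) gives
\[
\|u\|_{j,R}\leq(CM)^{k+1}e^{aj^2},\qquad j\leq k .
\]
If $t\leq2C_3e^{-\lambda k}$, we conclude by (\ref{P}) with $N=k$. Otherwise let $j\leq k$
be the least integer $j\geq j_0$ with $2C_3e^{-\lambda j}\leq t$. By (\ref{T2}), used with
$1$ in place of $t$, there exists $\tau\leq t/2$ such that
\[
\|Q_tu\|_{k,R}\leq C^ke^{a(k^2-j^2)}\|Q_{t-\tau}u\|_{j,R}.
\]
If $j>j_0$, then $te^{\lambda j}\leq C$, and (\ref{P}) bounds the last norm by
$C^k\|u\|_{j,R}$. If $j=j_0$, then $t\geq k^{-C}$, and (\ref{T1}) bounds it by
$e^{C\log^2k}\|u\|_0$. In both cases $\|Q_tu\|_k\leq(CM)^{k+1}e^{ak^2}$. $\square$

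\subsection{Propagation of regularity}

We return to the operator (\ref{L}). For $\eta\in(0,1]$ we write
\begin{equation}\label{split}
L=L^0+J-\mu_\eta,\qquad J=\int_{\{\gamma>\eta\}}U_z\,d\mu(z),\qquad\mu_\eta=\mu(\gamma>\eta).
\end{equation}
Then $L^0$ has the form (\ref{L}), with a modified drift and only the jumps of size
$\gamma\leq\eta$. Let $Q^0_t$ be the corresponding adjoint semigroup. Conditioning on
the times of the other jumps, we get
\begin{equation}\label{Dyson}
Q_t=e^{-\mu_\eta t}\sum_{l\geq0}\int_{0<t_1<\dots<t_l<t}
Q^0_{t-t_l}J^*\cdots J^*Q^0_{t_1}\,dt_1\cdots dt_l .
\end{equation}

\begin{proposition}\label{Prop}
Under Assumption \ref{A1}, (\ref{P}) holds for every $\lambda>\Lambda$. In the situation of
Theorem \ref{Upper} \textbf{C}, $\|Q_t\|_{N\to N,R}\leq\exp(Ct(N+1)^p)$ for $R\geq C(N+1)$.
\end{proposition}

\textbf{Proof.} In the second case the $V_z$ are translations, hence isometries. So the
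claim follows from Lemma \ref{energy} and (\ref{Dyson}). In the general case we use an
adapted norm, in the manner of Rota and Strang \cite{RS}.

\smallskip
\textbf{Step 1: the norm.} Fix $n$ with $D_n<e^{\lambda n}$. For $|w|\leq n$ the maps
$\phi_w$ and $\phi_w^{-1}$ are holomorphic, with bounded gradients, in a strip which
depends on $n$ but not on $w$. For the inverses, this follows from the inverse function
theorem, whose constants are uniform here. By Lemma \ref{change},
$\|V_w\|_{N\to N,R}\leq Ce^{\lambda nN}\leq\Theta^n$, with $\Theta=Ce^{\lambda N}\geq1$. We set
\[
\tn u\tn=\sup_{|w|<n}\Theta^{-|w|}\|V_wu\|_{N,R}.
\]
Then $\|u\|_{N,R}\leq\tn u\tn\leq C^{N+1}\|u\|_{N,R}$. Since $V_wV_z$ corresponds to a word
of length $|w|+1\leq n$, we also have $\tn V_zu\tn\leq\Theta\tn u\tn$ for every $z\in E$.

\smallskip
\textbf{Step 2: small jumps.} Let $X^0$ be the process generated by $L^0$ and let
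$|w|<n$. By It\^o's formula, $\phi_w(X^0)$ solves an equation of the same type. Its drift,
diffusion and jump coefficients are
\[
(L^0\phi_w)\circ\phi_w^{-1},\qquad(\nabla\phi_w\,\sigma_i)\circ\phi_w^{-1},\qquad
(\phi_w\circ\phi_z-\phi_w)\circ\phi_w^{-1}.
\]
They satisfy Assumption \ref{A1} in a smaller strip, uniformly in $w$, and the new jump
sizes are at most $C_n\gamma(z)\leq C_n\eta$. The strip and $C_n$ do not depend on $\eta$.
We choose $\eta$ so small that Lemma \ref{energy} applies and gives
$\omega_N\leq Ce^{\lambda N}$. The adjoint semigroup of $\phi_w(X^0)$ is
$V_wQ_t^0V_w^{-1}$. Hence $\|V_wQ^0_tu\|_{N,R}\leq e^{\omega_Nt}\|V_wu\|_{N,R}$, and so
$\tn Q_t^0u\tn\leq e^{\omega_Nt}\tn u\tn$.

Now (\ref{Dyson}) yields $\tn Q_tu\tn\leq e^{(\omega_N+\mu_\eta\Theta)t}\tn u\tn$, and
(\ref{P}) follows. $\square$

\medskip

In particular $(Q_t)$ is a locally bounded and weakly continuous semigroup on each $H^k$,
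so it is strongly continuous. By Dynkin's formula and Lemma \ref{order}, for
$u\in H^{k+2}$ the map $t\mapsto Q_tu$ is $C^1$ in $H^k$, with derivative
$L^*Q_tu=Q_tL^*u$.

\subsection{A lower bound for atomic measures}

The following lemma says that $n$ jumps transport a low frequency to a frequency
almost $D_n$ times higher, at a polynomial cost.

\begin{lemma}\label{Lower}
Under the hypotheses of Theorem \ref{Converse}, let $n\geq1$ and $D_{n-1}<K<D_n$. There
exist Schwartz functions $g_h,v_h$, $h\in(0,1)$, such that $\hat g_h$ is supported in
$\{|\xi|\leq1/h\}$, $\hat v_h$ is supported in $\{|\xi|\geq K/h\}$, the product
$\|g_h\|_0\|v_h\|_0$ does not depend on $h$, and for small $h$
\[
\sup_{t\in[0,1]}|\<Q_tg_h,v_h\>|\geq c\,h^{\beta(n+1)}.
\]
\end{lemma}

\textbf{Proof. Step 1: the test functions.} Choose $w_0$ and $x_0$ with $|w_0|\leq n$ and
$|(\nabla\phi_{w_0}(x_0))^{-1}|>K$. Since $K>D_{n-1}$, the word $w_0$ has length $n$ and
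none of its letters has $\gamma=0$. Put $y_0=\phi_{w_0}(x_0)$ and choose $\xi_0$ with
$|\xi_0|>K$ and $|\nabla\phi_{w_0}(x_0)^T\xi_0|<1$. Let $\hat g,\hat v\in C_c^\infty$ be
even and non negative. We ask that $\hat g$ be positive exactly on the open unit ball,
that $\hat v$ be supported in $\{|\xi|\geq K\}$, and that $\hat v(\xi_0)>0$. We define
\[
g_h(x)=h^{-d}g\Big(\frac{x-x_0}h\Big),\qquad v_h(y)=v\Big(\frac{y-y_0}h\Big),\qquad
F_h(t)=\<Q_tg_h,v_h\> .
\]
Then $F_h^{(n)}(0)=\<g_h,L^nv_h\>$. We use (\ref{split}), with $\eta$ smaller than the
sizes of the letters of $w_0$.

\smallskip
\textbf{Step 2: the terms with fewer than $n$ large jumps.} By Taylor's formula,
$L^0-\mu_\eta$ is a superposition, with respect to a finite measure, of operators
$f\mapsto\Psi\cdot(\partial^\iota f)\circ\psi$. Here $|\iota|\leq2$, the $\Psi$ are bounded
in $C_b^\infty$, and $\psi$ is the identity or $x+sc(z,x)$ with $s\in[0,1]$ and
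$\gamma(z)\leq\eta$. So $L^n-J^n$ is a superposition of the same kind, with
$|\iota|\leq2n$. The map $\psi$ is now a composition of at most $n-1$ maps $\phi_z$ and at
most $n$ maps which are $\eta$-close to the identity in $C^1$. Deleting the latter changes
$\nabla\psi$ by at most $C_n\eta$. Therefore, for $\eta$ small,
$|(\nabla\psi)^{-1}|\leq K'$ for some $K'<K$.

Consider $\<g_h,\Psi\cdot(\partial^\iota v_h)\circ\psi\>$. Up to an error $O(h^\infty)$ we
may insert a fixed cut-off function equal to $1$ near $x_0$. We write $g$ and $v$ as
Fourier integrals and obtain oscillatory integrals with phases
$(\zeta\cdot x+\xi\cdot\psi(x))/h$, where $|\zeta|\leq1$ and $\xi\in\mathrm{supp}\,\hat v$.
Since $|\zeta+\nabla\psi^T\xi|\geq K/K'-1>0$, repeated integration by parts shows that
they are $O(h^\infty)$, uniformly. Thus $\<g_h,(L^n-J^n)v_h\>\to0$ as $h\to0$.

\smallskip
\textbf{Step 3: the terms with $n$ large jumps.} Let $w$ run over the words of length $n$
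with letters in $\{\gamma>\eta\}$, and let $\mu(w)$ be the product of the masses of the
letters. These weights are summable. By dominated convergence,
\begin{align*}
\<g_h,J^nv_h\>&=\sum_w\mu(w)\int g(x)\,v\Big(\frac{\phi_w(x_0+hx)-y_0}h\Big)dx\\
&\longrightarrow\sum_{w:\ \phi_w(x_0)=y_0}\frac{\mu(w)}{(2\pi)^d}
\int\hat v(\xi)\,\hat g(\nabla\phi_w(x_0)^T\xi)\,d\xi .
\end{align*}
Every term of the limit is non negative and the term $w=w_0$ is positive. So no
cancellation occurs, and $F_h^{(n)}(0)\geq c>0$ for small $h$.

\smallskip
\textbf{Step 4: interpolation in time.} By Lemma \ref{order} and interpolation, $L^*$ maps
$H^{s+\beta}$ into $H^s$ for every $s\geq0$. Hence
$\|F_h^{(m)}\|_\infty\leq C_mh^{-\beta m}$ on $[0,1]$. The Landau--Kolmogorov inequality
\[
\|F^{(n)}\|_\infty\leq C_m\big(\|F\|_\infty+\|F\|_\infty^{1-n/m}\|F^{(m)}\|_\infty^{n/m}\big),
\]
with $m=n(n+1)$, gives $c\leq\|F_h\|_\infty+\|F_h\|_\infty^{n/(n+1)}h^{-\beta n}$. The claim
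follows. $\square$

\section{Proofs of the main results}\label{sect:proofs}

\textbf{Proof of Theorem \ref{Upper}.} We choose $\lambda>\Lambda$ with
$a>\theta\lambda/2$. By Proposition \ref{Prop}, Theorem \ref{Transfer} applies. This proves
\textbf{B} and gives
\begin{equation}\label{op}
\|Q_t\|_{0\to k}\leq C^{k+1}e^{ak^2}t^{-\theta k}.
\end{equation}

\textbf{A.} We pass from $L^1$ to $L^2$ by a variant of Nash's argument \cite{N}. Let
$u\in L^2$ be a probability density and let $K=\sup_{t\leq1}t^{\theta d/2}\|Q_tu\|_0<\infty$.
With $r=d/(d+2\nu)$, one has $\|v\|_0\leq C\|v\|_{L^1}^{1-r}\|v\|_\nu^r$. So by
Assumption \ref{A2},
\[
\|Q_tu\|_0\leq C\big(t^{-\theta\nu}\|Q_{t/2}u\|_0\big)^r\leq CK^rt^{-\theta d/2},
\]
and therefore $K\leq C$. Letting $u$ tend to $\delta_x$, we find that $P_t(x,dy)$ has a
density with $\|p_t(x,\cdot)\|_0\leq Ct^{-\theta d/2}$. Since
$p_t(x,\cdot)=Q_{t/2}p_{t/2}(x,\cdot)$, the first bound in (\ref{up}) follows from
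(\ref{op}). The second one follows from
$\|\nabla^kv\|_\infty\leq C\|v\|_k^{1/2}\|v\|_{k+d}^{1/2}$.

\textbf{C.} By Proposition \ref{Prop} we may use Lemma \ref{crude} with $m=k$, $R=Ck$,
$\Gamma=e$ and $\omega=Ck^p$. This gives (\ref{op}) with $k!^{\max(1,p\theta)}$ in place of
$e^{ak^2}$, and we continue as above. If $p=1$, Proposition \ref{Prop} and (\ref{N1}) give
$\|Q_tu\|_k\leq C^{k+1}(\|u\|_k+k!\,\|u\|_0)$ for $t\leq1$. So $\cG^s$ is preserved.

\textbf{D.} Take $\eta$ small in (\ref{split}). By Lemma \ref{gain},
$\|Q^0_t\|_{0\to\alpha/4}\leq Ct^{-1/4}$. The same bound for $Q_t$ follows from
\[
Q_t=e^{-\mu_\eta t}Q_t^0+\int_0^te^{-\mu_\eta s}Q^0_sJ^*Q_{t-s}\,ds .\qquad\square
\]

\medskip

\textbf{Proof of Theorem \ref{Converse}.} There is nothing to prove if $(D_n)$ is bounded,
so we suppose that it is not. Assume that the class associated to $(m_k)$ is preserved.
Consider the Banach space with norm $\|u\|_*=\sup_j\|u\|_j/m_j$. It is covered by the
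closed, convex and symmetric sets
\[
\{u:\ \|Q_tu\|_k\leq M^{k+1}m_k\ \text{for all }k\in\N,\ t\in[0,1]\},\qquad M\in\N .
\]
By Baire's theorem there exists $M$ such that $\|Q_tu\|_k\leq M^{k+1}m_k\|u\|_*$ for all
$u$, $k$ and $t\leq1$.

Put $T(r)=\sup_kr^k/m_k$ and take $n,K,g_h,v_h$ as in Lemma \ref{Lower}. We have
$\|g_h\|_*\leq T(2/h)\|g_h\|_0$ and $|\<f,v_h\>|\leq(h/K)^k\|f\|_k\|v_h\|_0$. Optimizing
over $k$, we obtain for small $h$
\begin{equation}\label{TT}
c\,h^{\beta(n+1)}\leq\frac{T(2/h)}{T(K/(Mh))},
\end{equation}
where $c$ does not depend on $h$.

\textbf{A.} Here $\log T(r)=(\log r)^2/4a+O(1)$ as $r\to\infty$. Letting $h\to0$ in
(\ref{TT}), we get $\log(K/2M)\leq2a\beta(n+1)$. There are infinitely many $n$ with
$D_n>D_{n-1}$, and for them $K>D_{n-1}\geq e^{\Lambda(n-1)}$. Hence $\Lambda\leq2a\beta$.

\textbf{B.} Here $\log T(r)\sim sr^{1/s}$, so (\ref{TT}) forces $K\leq2M$. Since $K$ may
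be chosen arbitrarily large, this is a contradiction. $\square$

\medskip

\textbf{Proof of Corollary \ref{Cor}.} Part \textbf{A} is the combination of Theorems
\ref{Upper} and \ref{Converse}. In part \textbf{B}, the case of constant $g$ is covered by
Theorem \ref{Upper} \textbf{C}. Suppose that $g$ is not constant, so that $Y=-gg'$ is not
identically zero. There are atoms $z\to0$, and $-z$ is an atom too. We have
\begin{equation}\label{comm}
\phi_{-z}\circ\phi_z(x)=x+z^2Y(x)+O(|z|^3)\qquad\text{in }C^2_b .
\end{equation}
By the convergence of the Euler scheme, the iterate of order $\lfloor T/z^2\rfloor$ of this
map converges in $C^1$ to the flow $\Phi_T$ of $Y$. Take $x$ with $Y(x)\neq0$. Then
\[
\Phi_T'(x)=\frac{Y(\Phi_T(x))}{Y(x)},\qquad
\frac d{dT}\,g^2(\Phi_T(x))=-2Y^2(\Phi_T(x)).
\]
The second identity shows that $T\mapsto Y^2(\Phi_T(x))$ is integrable on $(0,\infty)$. So
$\inf_T|\Phi_T'(x)|=0$ and $(D_n)$ is unbounded. We conclude by Theorem \ref{Converse}
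\textbf{B}. $\square$

\medskip

In example (\ref{ex}), $Y$ has a simple zero at $-\pi/2$, with $Y'(-\pi/2)=-1$. For small
$z$ the map (\ref{comm}) therefore has a hyperbolic attracting fixed point. This justifies
the claim $\Lambda>0$ made in the introduction.

\medskip

\textbf{Proof of Theorem \ref{Fixed}.} We fix $x$ and a small $t$, and we put
$u(s)=p_s(x,\cdot)$ and $A_r=\sup_{s\in[t,2t]}\|u(s)\|_r$. The function
$r\mapsto\log A_r$ is non decreasing and convex. By the Chapman--Kolmogorov equation
$N_k$ is non increasing, so $A_k\leq N_k(t)$.

\smallskip
\textbf{Step 1: the initial frequency.} The jumps with $\gamma>1$ have finite intensity,
and the other coefficients are bounded. So, uniformly in $x$, the density $u(t)$ gives mass
at least $1/2$ to the ball of radius $t^{1/3}$ centered at $x$. Hence
$A_0\geq ct^{-d/6}\geq1$. Nash's inequality gives $A_1\geq cA_0^{1+2/d}$, and by convexity
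\begin{equation}\label{F1}
A_k\geq(ct^{-1/3})^kA_0,\qquad k\in\N .
\end{equation}

\textbf{Step 2: the time derivative.} Let $0<5\eps<\kappa-\kappa_0$. Take $R=C_\eps k$, large
enough for Lemmas \ref{change} and \ref{order}, and put
$B_r=\sup_{s\in[t,2t]}\|u(s)\|_{r,R}$. We claim that, for $k\geq\log(1/t)$ and $k$ large
depending on $\eps$,
\begin{equation}\label{F2}
\sup_{s\in[t,2t]}\|u'(s)\|_{k,R}\leq(k/t)^CB_k .
\end{equation}
Indeed, $u^{(m)}(s)=Q_{t/4}(L^*Q_{t/4m})^mu(s-t/2)$. By (\ref{op}) and Lemma \ref{order},
$\|L^*Q_\tau\|_{0\to0}\leq C\tau^{-2\theta}$. Consequently
\[
\|u^{(m)}(s)\|_{k,R}\leq e^{Ck^2}(Cm/t)^{2\theta m}.
\]
Take $m=k^3$ and $\ell=(t/C'm)^{2\theta+1}$, with $C'$ large. On a subinterval of $[t,2t]$
of length $\ell$, let $\Pi$ be a Taylor polynomial of $u$ of degree $m-1$. Then
$\|u-\Pi\|_{k,R}$ and $\ell\|u'-\Pi'\|_{k,R}$ are at most $e^{Ck^2-m}\leq1\leq B_k$.
Markov's inequality for polynomials gives
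$\sup\|\Pi'\|_{k,R}\leq2m^2\ell^{-1}\sup\|\Pi\|_{k,R}$. This proves (\ref{F2}).

\smallskip
\textbf{Step 3: the basic inequality.} We claim that there exists $M=M(\eps,\beta)$ such that
\begin{equation}\label{F3}
k\geq M\log\frac1t\ \text{ and }\ A_k\geq(Mk)^kA_0
\quad\Longrightarrow\quad A_{k+\beta}\geq e^{(\kappa-4\eps)k}A_k .
\end{equation}
A contraction has unbounded displacement, so $\gamma(z_*)=\infty$. Let $\mu_*$ be the mass
of $z_*$ and let $\tilde L$ be the operator obtained by removing this atom. The
Fokker--Planck equation reads
\[
\mu_*V_{z_*}u=u'-\tilde L^*u+\mu_*u .
\]
We apply Lemma \ref{change} \textbf{B} on the left hand side, and Lemma \ref{order} and
(\ref{F2}) on the right hand side:
\[
e^{(\kappa-\eps)k}A_k\leq Ce^{\eps k}B_{k+\beta}+C\big(e^{(\kappa_0+\eps)k}+(k/t)^C\big)B_k .
\]
If $M$ is large, the hypotheses in (\ref{F3}) and (\ref{N1}) give
\[
(k/t)^C\leq e^{\eps k},\qquad B_k\leq2e^{\eps k}A_k,\qquad
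B_{k+\beta}\leq Ce^{\eps k}(A_{k+\beta}+A_k).
\]
Therefore $e^{(\kappa-\eps)k}A_k\leq Ce^{2\eps k}A_{k+\beta}+Ce^{(\kappa_0+3\eps)k}A_k$. The
last term is absorbed by the left hand side, and (\ref{F3}) follows.

\smallskip
\textbf{Step 4: induction.} We first fix one value of $\eps$ and take $\beta=2$. Let
$k_0=\lceil M\log(1/t)\rceil$, and denote by $(H_k)$ the inequality $A_k\geq(Mk)^kA_0$. By
(\ref{F1}), if $t_0$ is small enough, $(H_k)$ holds for $k_0\leq k\leq k_0+2$. If $k\geq k_0$
and $(H_k)$ holds, then (\ref{F3}) and convexity give
\[
\frac{A_{k+3}}{A_{k+2}}\geq e^{(\kappa-4\eps)k/2}\geq eM(k+3),
\]
again for $t_0$ small. So $(H_k)$ and $(H_{k+2})$ imply $(H_{k+3})$. It follows that $(H_k)$
holds for all $k\geq k_0$, and then that $\log A_k\geq ck^2$ for large $k$.

Now $t$ is fixed. For every $\eps$ and every admissible $\beta$, the hypotheses in (\ref{F3})
are satisfied for large $k$. By convexity $\log(A_{k+3}/A_{k+2})\geq(\kappa-4\eps)k/\beta$.
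Summing over $k$ and letting $\eps\to0$, we obtain the lower bound in \textbf{A}. For a
multi-index $\iota$ one has $\|\partial^\iota u\|_0^2\leq\|u\|_{L^1}\|\partial^\iota\partial^\iota u\|_\infty$.
So a Gevrey bound in the uniform norm would give a Gevrey bound for $N_k(t)$, which is
impossible.

In case \textbf{B}, $D_n=e^{\kappa n}$. The lower bound follows from \textbf{A} by letting
$\beta$ tend to $\alpha$, and the upper bound is given by Theorem \ref{Upper}. $\square$

\appendix

\section{Changes of variable}\label{app:change}

We put $\nabla_R=(R,\partial_1,\dots,\partial_d)$. For $k\in\N$ one has
$\|u\|_{k,R}=\|\nabla_R^ku\|_{L^2}$, where $\nabla_R^ku$ is a tensor of order $k$ with its
Euclidean norm. We use the same norms for tensor valued functions. Note that
$\|\nabla_Ru\|_{k,R}=\|u\|_{k+1,R}$.

\begin{lemma}\label{mult}
There exists $C=C(\delta,d)$ with the following property. If $\Psi$ is a bounded holomorphic
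matrix function on $S_\delta$, $\Psi_0$ is a constant matrix and $R\geq Ck$, then
\[
\|\Psi v\|_{k,R}\leq\Big(\sup_{\R^d}|\Psi|+\frac{Ck}R|\Psi-\Psi_0|_\delta\Big)\|v\|_{k,R}.
\]
\end{lemma}

\textbf{Proof.} We use Leibniz's formula. By Cauchy's estimates
$|\nabla^l\Psi|\leq A^ll!\,|\Psi-\Psi_0|_\delta$ on $\R^d$ for $l\geq1$, with $A=A(\delta,d)$.
Moreover $\|v\|_{k-l,R}\leq R^{-l}\|v\|_{k,R}$. Finally, for $R\geq2Ak$,
$\sum_{l\geq1}\binom klA^ll!R^{-l}\leq2Ak/R$. $\square$

\medskip

Let $\phi$ be a diffeomorphism. Put $\jmath=|\det\nabla\phi|$, and let $B$ be the block
diagonal matrix $\mathrm{diag}(1,(\nabla\phi)^{-T})$. The chain rule gives
\begin{equation}\label{chain}
\|V_\phi u\|_{k,R}^2=\int_{\R^d}\big|(B\nabla_R)^k(u/\jmath)\big|^2\jmath\,dx,
\end{equation}
where each $B$ acts on the index which has just been created by $\nabla_R$.

\begin{lemma}\label{change}
Suppose that $|\nabla\phi|_\delta\leq K$ and $|(\nabla\phi)^{-1}|\leq D$ on $\R^d$, with
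$D\geq1$. For $\eps>0$ there exists $C=C(\delta,d,K,D,\eps)$ such that, for $R\geq C(k+1)$:

\textbf{A.} $\|V_\phi\|_{k\to k,R}\leq C(De^\eps)^k$;

\textbf{B.} if $|\nabla\phi|\leq e^{-\kappa}<1$ on $\R^d$, then
$\|V_\phi u\|_{k,R}\geq C^{-1}e^{(\kappa-\eps)k}\|u\|_k$.
\end{lemma}

\textbf{Proof.} The functions $B^{\pm1}$ and $\jmath^{\pm1}$ are holomorphic and bounded in a
smaller strip. By Lemma \ref{mult}, $\|B\nabla_Rv\|_{l,R}\leq(D+Ck/R)\|v\|_{l+1,R}$ for $l<k$.
Iterating this in (\ref{chain}), we get \textbf{A}.

For \textbf{B}, put $R'=e^{-\kappa}R$ and $B'=\mathrm{diag}(e^\kappa,(\nabla\phi)^{-T})$. Then
$B\nabla_R=B'\nabla_{R'}$ and $|B'^{-1}|\leq e^{-\kappa}$ on $\R^d$. Lemma \ref{mult}, applied
to $B'^{-1}$, gives
\[
\|v\|_{l+1,R'}\leq(e^{-\kappa}+Ck/R')\|B'\nabla_{R'}v\|_{l,R'},\qquad l<k .
\]
We iterate, and we use $\|u\|_k\leq\|u\|_{k,R'}\leq C\|u/\jmath\|_{k,R'}$. $\square$

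\medskip

For a bounded holomorphic vector field $c$ on $S_\delta$, we denote by $V_{(s)}$ the operator
$V_\phi$ with $\phi(x)=x+sc(x)$, and we put $Wu=-\mathrm{div}(cu)$. Testing against smooth
functions, one checks that
\begin{equation}\label{Taylor}
\frac d{ds}V_{(s)}u=-\sum_i\partial_iV_{(s)}(c_iu),\qquad
\frac{d^2}{ds^2}V_{(s)}u=\sum_{i,j}\partial_i\partial_jV_{(s)}(c_ic_ju).
\end{equation}

\begin{lemma}\label{second}
There exist $\eta_0\in(0,1/2)$ and $C$, depending only on $\delta$ and $d$, with the following
property. Let $\rho=|\nabla c|_\delta$, $R\geq C(k+1)$, and let $u\in H^{k+1}$ be real. Then
$|\<Wu,u\>_{k,R}|\leq C(k+1)\rho\|u\|_{k,R}^2$. If $\rho\leq\eta_0$, then
\[
2\<V_{(1)}u-u-Wu,u\>_{k,R}\leq-\|V_{(1)}u-u\|_{k,R}^2+C(k+1)^2\rho^2e^{C(k+1)\rho}\|u\|_{k,R}^2 .
\]
\end{lemma}

\textbf{Proof.} Let $\mathcal N(s)=\|V_{(s)}u\|_{k,R}^2$. Then
$\mathcal N'(0)=2\<Wu,u\>_{k,R}$, and
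\[
2\<V_{(1)}u-u-Wu,u\>_{k,R}=-\|V_{(1)}u-u\|_{k,R}^2+\mathcal N(1)-\mathcal N(0)-\mathcal N'(0).
\]
If $\rho=0$, then $\mathcal N$ is constant. Otherwise, reading the square in (\ref{chain}) as a
sum of squares, we see that $\mathcal N$ extends holomorphically to $\{|s|\rho\leq2\eta_0\}$
for $\eta_0$ small. On this disc $B-I$ and $\jmath^{\pm1}-1$ are bounded by $C|s|\rho$ on
$S_\delta$. So Lemma \ref{mult} gives $|\mathcal N(s)|\leq e^{C(k+1)|s|\rho}\|u\|_{k,R}^2$. We
apply Cauchy's estimates on discs of radius $\eta_0/((k+1)\rho)$, to bound $\mathcal N'$ at $0$
and $\mathcal N''$ on $[0,1]$. $\square$

\begin{lemma}\label{order}
Suppose that Assumption \ref{A1} holds and $L$ has order $\beta$. For $\eps>0$ and
$R\geq C_\eps(k+1)$,
\[
\|L^*u\|_{k,R}\leq C_\eps\big(e^{\eps k}\|u\|_{k+\beta,R}+(D_1e^\eps)^k\|u\|_{k,R}\big).
\]
\end{lemma}

\textbf{Proof.} Let $\eta$ be small and let $c=c(z,\cdot)$ with $\gamma=\gamma(z)\leq\eta$. By
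Lemma \ref{change}, $\|V_{(s)}\|_{l\to l,R}\leq Ce^{\eps k}$ for $l\leq k+2$ and $s\in[0,1]$.
By Lemma \ref{mult}, multiplication by $c$ has norm at most $C\gamma$. So (\ref{Taylor}) shows
that
\[
\|V_zu-u\|_{k,R}\ \ (\text{for }r=0,1)\qquad\text{and}\qquad
\|V_zu-u-Wu\|_{k,R}\ \ (\text{for }r=1,2)
\]
are bounded by $Ce^{\eps k}\gamma^r\|u\|_{k+r,R}$. By interpolation the same holds for the
intermediate values of $r$. We take $r=\beta$ and integrate over $\{\gamma\leq\eta\}$. The other
jumps have finite mass and are covered by Lemma \ref{change}. If $\beta\geq1$, the remaining
differential operator has order at most $\beta$ and is covered by Lemma \ref{mult}. If
$\beta<1$, then $L=\int(U_z-I)d\mu$ and there is no such term. $\square$

\section{Semigroup estimates}\label{app:semi}

In this appendix $L$ satisfies Assumption \ref{A1} and $\gamma\leq\eta_0$ on $E$. We approximate
$L$ by operators $L_n$ with finitely many jumps per unit time. We delete the jumps with
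$\gamma\leq1/n$, together with their compensator, and we replace each $\sigma_i$ by the two jumps
$\pm\sigma_i/\sqrt n$, each with intensity $n/2$. Let $\mu_n$ be the resulting finite measure.

The operator $L_n^*$ is a bounded perturbation of a transport operator, so it generates a strongly
continuous semigroup $Q^n_t$ on every $H^k$. Moreover $L_nf\to Lf$ uniformly for $f\in C_b^3$, and
the martingale problem for $L$ is well posed. So the processes converge in law
\cite[Chapter IX]{JS}, and $Q_t^nu\to Q_tu$ in the sense of distributions for $u\in C_c^\infty$.

\begin{lemma}\label{energy}
There exists $C=C(\delta,d)$ such that $\|Q_t\|_{k\to k,R}\leq e^{\omega_kt}$ for $R\geq C(k+1)$,
with
\[
\omega_k=C(k+1)|\nabla b|_\delta+C(k+1)^2\Big(\sum_i|\nabla\sigma_i|_\delta^2
+\int_E\rho^2e^{C(k+1)\rho}d\mu\Big).
\]
\end{lemma}

\textbf{Proof.} Let $u\in C_c^\infty$ and $u_t=Q^n_tu$. For large $n$, Lemma \ref{second} applies
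to $b$ and to each jump of $L_n$. It gives
\begin{equation}\label{en}
\frac d{dt}\|u_t\|_{k,R}^2\leq-\int\|V_zu_t-u_t\|_{k,R}^2\,d\mu_n(z)+2\omega_{k,n}\|u_t\|_{k,R}^2,
\end{equation}
where $\limsup_n\omega_{k,n}\leq\omega_k$. We conclude by Gronwall's lemma, weak lower
semicontinuity and density. $\square$

\begin{lemma}\label{gain}
If in addition Assumption \ref{A3} holds, then $\|Q_t\|_{0\to\alpha/4}\leq Ct^{-1/4}$ for
$t\in(0,1]$.
\end{lemma}

\textbf{Proof.} Let $\Delta_j$, $j\geq1$, be the Littlewood--Paley blocks, with convolution kernels
$K_j=2^{jd}K(2^j\cdot)$. We fix $j$ and put $v=\Delta_ju$. Norms without an index are $L^2$ norms.

\smallskip
\textbf{Step 1: one jump.} Let $\phi=\mathrm{id}+c$ be a jump of size $\gamma\leq\eps2^{-j}$, with
$\eps$ small. Write $U=U_\phi$ and $V=V_\phi$. We have $\Delta_jU-U\Delta_j=HU$, where $H$ has
kernel
\[
K_j(x-y)-K_j(\phi(x)-\phi(y))\,\jmath(y)=O\big(\gamma2^{jd}(1+2^j|x-y|)^{-d-1}\big).
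\]
By Schur's test $\|H\|\leq C\gamma$. Since $UVu=u/\jmath$, we obtain
\begin{equation}\label{g1}
\|Uv-v\|\leq C\|Uu-u\|+C\gamma\|u\|\leq C\|Vu-u\|+C\gamma\|u\| .
\end{equation}
Next, Taylor's formula and $c(x)=c(x+sc(x))+O(\gamma^2)$ give
\[
\|Uv-v-c\cdot\nabla v\|\leq C\gamma\max_i\|c\cdot\nabla\partial_iv\|+C\gamma^34^j\|v\| .
\]
We may write $\partial_iv=2^jT_iv$, where $T_i$ is the convolution with a Schwartz kernel at scale
$2^{-j}$. Its commutator with $c$ has norm at most $C\gamma2^{-j}$. Hence
$\|c\cdot\nabla\partial_iv\|\leq C2^j(\|c\cdot\nabla v\|+\gamma\|v\|)$, and
\[
\|Uv-v-c\cdot\nabla v\|\leq C\eps\|c\cdot\nabla v\|+C\gamma\|v\| .
\]
We fix $\eps\leq r_0$ with $C\eps\leq1/2$. Together with (\ref{g1}), this yields
\begin{equation}\label{g2}
\|c\cdot\nabla v\|^2\leq C\|Vu-u\|^2+C\gamma^2\|u\|^2 .
\end{equation}

\textbf{Step 2: integration.} For $n$ large, depending on $j$, the jumps of $L_n$ satisfy
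Assumption \ref{A3} at $r=\eps2^{-j}$, with constant $c_0/2$. Also $\int\gamma^2d\mu_n$ is bounded.
Integrating (\ref{g2}) over $\{\gamma\leq r\}$, we get
\[
2^{j\alpha}\|\Delta_ju\|^2\leq C\int\|V_zu-u\|^2d\mu_n(z)+C\|u\|^2 .
\]
We combine this with (\ref{en}) for $k=0$. For every $l$, every $u\in C_c^\infty$ and all large $n$,
\[
\int_0^t\max_{j\leq l}2^{j\alpha}\|\Delta_jQ^n_su\|^2ds\leq C\|u\|^2 .
\]
We let $n\to\infty$ and then $l\to\infty$. It follows that there exists $s\in(0,t)$ such that
$\|\Delta_jQ_su\|^2\leq C(t2^{j\alpha})^{-1}\|u\|^2$ for all $j\geq1$. Consequently
\[
\|Q_su\|_{\alpha/4}^2\leq C\sum_{j\geq0}2^{j\alpha/2}\min\big(1,(t2^{j\alpha})^{-1}\big)\|u\|^2
\leq Ct^{-1/2}\|u\|^2 .
\]
Finally $Q_{t-s}$ is bounded on $H^{\alpha/4}$, by Lemma \ref{energy} and interpolation. $\square$

\end{document}
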